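\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\oM{{\overline{\cal M}}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\A{{\cal A}}
\def\CP{{{\mathbb C}{\rm P}}}
\def\Aut{{\rm Aut}}
\def\dev{{\rm dev}}
\def\bH{{\bf H}}
\def\hH{{\widehat H}}
\def\tG{{\widetilde G}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\be{{\bf e}}
\def\bt{{\bf t}}
\def\bK{{\bf K}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Counting ramified coverings of orbifolds\\
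of positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zvonkine proved that the generating series for coverings of the sphere
of fixed genus, with a bounded amount of nonsimple ramification, belong
to the algebra $\A=\Q[Y,(1-Y)^{-1}]$, where $Y=\sum n^{n-1}q^n/n!$.
We extend this theorem from the sphere to every orbifold of positive
Euler characteristic. Over a point of order $m$, all but a bounded number
of preimages now have multiplicity~$m$, so the amount of nonsimple
ramification grows with the degree. The series belong to an explicit
algebra of transcendence degree one. For the quotient of the sphere by a
finite group it is $\A$ with a root of $Y$ adjoined, and we determine the
exact order of the pole.

For all these orbifolds we find the asymptotic of the number of coverings,
for every genus and every additional ramification. The Painlev\'e~I
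constants of the sphere appear in all cases. For a quotient they are
multiplied by the probability that the surface group relation holds in the
corresponding subgroup of $SU(2)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let
$$
Y(q)=\sum_{n\ge1}\frac{n^{n-1}}{n!}\,q^n,
\qquad
\A=\Q\bigl[Y,(1-Y)^{-1}\bigr].
$$
D.~Zvonkine~\cite[Theorem~1]{Zvonkine} considered coverings of $\CP^1$ of
fixed genus with several special ramification points and many simple ones.
He showed that their generating series with respect to the degree belongs
to~$\A$. In his theorem, all but a bounded number of the preimages of each
special point are simple. Here we let them have a common multiplicity
$m_i$ instead. For instance, we count coverings with ramification types
$2^{n/2}$, $3^{n/3}$, $5^{n/5}$ over three points and simple ramification
elsewhere.

Fix distinct points $y_1,\dots,y_k\in\CP^1$ and integers
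$m_1,\dots,m_k\ge1$. They define an orbifold $X$ with Euler characteristic
$$
\chi=2-\sum_{i=1}^k\Bigl(1-\frac1{m_i}\Bigr).
$$

\begin{definition}
Let $\mu=(\mu_1,\dots,\mu_k)$ be a list of partitions, possibly empty. A
{\em $\mu$-marked covering} of $X$ is a connected ramified covering of
$\CP^1$ with a set of marked preimages over each $y_i$, whose
multiplicities form the partition $\mu_i$. All unmarked preimages of $y_i$
must have multiplicity $m_i$, and all ramification points other than the
$y_i$ must be simple.
\end{definition}

We list all the parts of $\mu$ as $b_1,\dots,b_p$, where $b_s$ is a part
of $\mu_{i(s)}$, and put $\theta_s=b_s/m_{i(s)}$. A covering of genus $g$
with $n$ sheets then has
\begin{equation}\label{Eq:RH}
c(n)=2g-2+n\chi+\sum_{s=1}^p(1-\theta_s)
\end{equation}
simple ramification points outside the $y_i$.

\begin{notation}
Let $h_{g,n;\mu}$ be the number of these coverings for a fixed position of
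the simple ramification points, each covering having weight $1/|\Aut|$.
Put
$$
H_{g;\mu}(q)=\sum_{n\ge1}\frac{h_{g,n;\mu}}{c(n)!}\,q^n,
\qquad \nu=5g-5+2p,\qquad \nu^+=\max(\nu,0).
$$
\end{notation}

The number $c(n)$ grows with $n$ exactly when $\chi>0$, and we treat this
whole range. There are two kinds of such orbifolds, up to adding points of
order~$1$. The {\em quotients} $S^2/G$ by finite rotation groups have
orders $(m,m)$, $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The
{\em bad} orbifolds have orders $(m_1,m_2)$ with $m_1\ne m_2$.

\paragraph{SECTION~\ref{Sec:A}}
attaches to $X$ power series $Q$ and $P_{i,d}$, $1\le d<m_i$, and a
polynomial $\Delta$ in these series. They are defined by an explicit
system of equations, and the algebra
$$
\A_X=\Q\bigl[Q,P_{i,d},\Delta^{-1}\bigr]
$$
has transcendence degree one. If all $m_i=1$, then $Q=Y$, $\Delta=1-Y$ and
$\A_X=\A$.

\paragraph{SECTION~\ref{Sec:coverings}}
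proves the following extension of Zvonkine's theorem.

\begin{theorem}\label{Thm:algebra}
Let $\chi>0$ and $(g,p)\ne(1,0)$. Then $\Delta^{\nu^+}H_{g;\mu}$ is a
polynomial in $Q$ and the $P_{i,d}$ with rational coefficients. In
particular $H_{g;\mu}\in\A_X$.

The first assertion remains true if unmarked preimages of $y_i$ of all
multiplicities $d<m_i$ are allowed too, with indeterminate weights
$t_{i,d}$. The series $Q$ and $P_{i,d}$ then depend on the weights.
\end{theorem}

The excluded series is computed in Remark~\ref{Rem:genus1}.

\paragraph{SECTION~\ref{Sec:asymptotic}}
studies the singularities of these series. For quotients we obtain a sharp
statement.

\begin{theorem}\label{Thm:Lambert}
Let $X=S^2/G$ and $N=|G|$. Put $Y=Y(N^2q^N)$ and $Q=qe^{Y/N}$, so that
$Y=N^2Q^N$. If $(g,p)\ne(1,0)$, then
$$
(1-Y)^{\nu^+}H_{g;\mu}\in\Q[Q].
$$
If $\nu>0$ and $H_{g;\mu}\ne0$, the exponent cannot be lowered.
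\end{theorem}

Thus $H_{g;\mu}$ is a combination of $1,Q,\dots,Q^{N-1}$ whose coefficients
are series from $\A$ evaluated at $N^2q^N$.

To state the asymptotic we need two ingredients. The first is the sequence
\begin{equation}\label{Eq:bg}
\bb_g=\frac{J_{g,p}}{2^{\nu/2}\,\Gamma(\nu/2)},\qquad
J_{g,p}=\frac{\la\tau_0^p\,\tau_2^{3g-3+p}\ra_g}{(3g-3+p)!}
\qquad(\nu>0),
\end{equation}
where the bracket is an intersection number of $\psi$-classes on the moduli
space of stable curves. The string and dilaton equations give
$J_{g,p+1}=\nu J_{g,p}$, so $\bb_g$ does not depend on $p$. We have
$\bb_0=1/\sqrt{2\pi}$ and $\bb_1=1/48$. These positive constants are
related to the Painlev\'e~I equation in~\cite{Zvonkine}.

For the second, let $X=S^2/G$. We view $S^2$ as the sphere of imaginary
unit quaternions. Let $O_i\subset S^2$ be the orbit over $y_i$ and
$\tG\subset SU(2)$ the preimage of~$G$. Choose
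$\gamma_1,\gamma_1',\dots,\gamma_g,\gamma_g'\in\tG$ and $\ba_s\in O_{i(s)}$
uniformly and independently. If $c(n)$ is an integer, let $\Pi(n)$ be the
probability that
\begin{equation}\label{Eq:relation}
[\gamma_1,\gamma_1']\cdots[\gamma_g,\gamma_g']\;
e^{\pi\theta_1\ba_1}\cdots e^{\pi\theta_p\ba_p}=(-1)^{c(n)+p}.
\end{equation}
It depends only on $n$ modulo $N$. Finally, put
$|\Aut(\mu)|=\prod|\Aut(\mu_i)|$, where $\Aut(\mu_i)$ permutes the equal
parts of $\mu_i$.

\begin{theorem}\label{Thm:asymptotic}
Fix any $g\ge0$ and any $\mu$.

{\rm(a)} Let $X=S^2/G$. As $n\to\infty$ with $c(n)\in\Z$, we have
\begin{multline*}
\frac{h_{g,n;\mu}}{c(n)!}=
\bigl(\Pi(n)+O(n^{-1/2})\bigr)\,
\frac{N^{c(n)+2g-1}}{|\Aut(\mu)|}\,
\prod_{s=1}^p\left(\frac{n}{m_{i(s)}}\,
\frac{\theta_s^{\lfloor\theta_s\rfloor}}{\lfloor\theta_s\rfloor!}\right)\\
\times\;\bb_g\;e^{n/N}\Bigl(\frac nN\Bigr)^{\frac52(g-1)-1}.
\end{multline*}
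If $\Pi(n)=0$, then $h_{g,n;\mu}=0$.

{\rm(b)} Let $X$ be bad. There are positive constants $\rho$, $\Lambda$ and
$\kappa_{i,b}$, independent of $g$ and $\mu$, such that
$$
\frac{h_{g,n;\mu}}{c(n)!}\sim
\frac{m_1m_2\,\Lambda^{g-1}}{|\Aut(\mu)|}\,
\prod_{s=1}^p\bigl(n\,\kappa_{i(s),b_s}\bigr)\cdot
\bb_g\;\rho^{-n}\,n^{\frac52(g-1)-1}
$$
as $n\to\infty$ with $n\equiv|\mu_i|\pmod{m_i}$ for $i=1,2$. For other $n$
there are no coverings.
\end{theorem}

In particular, for large $n$ a quotient has a $\mu$-marked covering of
genus $g$ with $n$ sheets if and only if $c(n)$ is an integer
and~(\ref{Eq:relation}) has a solution. The constants in~(b) are given in
Section~\ref{Sec:asymptotic}.

\begin{example}
For the orders $(2,3,5)$ and $p=0$, the degree $n$ is a multiple of~$30$.
The Frobenius formula for the binary icosahedral group gives
$$
120\,\Pi(n)=1+\frac2{3^{2g-2}}+\frac1{4^{2g-2}}+\frac1{5^{2g-2}}
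+(-1)^{n/30}\Bigl(\frac2{2^{2g-2}}+\frac1{4^{2g-2}}+\frac1{6^{2g-2}}\Bigr).
$$
\end{example}

\paragraph{Earlier work.}
For $m_1=\dots=m_k=1$, membership in $\A$ is Zvonkine's theorem. It rests
on the case $k=1$, due to Goulden, Jackson and Vakil~\cite{GJV} and made
explicit by Kazarian (see~\cite{Zvonkine}). The asymptotic in that setting
was found by Sage~\cite{Sage}, and the series with $p=0$ were studied
further by Dubrovin, Yang and Zagier~\cite{DYZ}. For $k=2$ our numbers are
double Hurwitz numbers. Their genus zero theory is described
in~\cite{Takasaki,BCCG}, and topological recursion gives their structure in
every genus~\cite{BCCG,BDKS}. These works use the Toda tau function, which
has room for two special points. We know of no earlier result of this kind
for three orbifold points with $\chi>0$. The case $\chi=0$ is due to Eskin
and Okounkov~\cite{EO} and Engel~\cite{Engel}.

Our proof replaces the ELSV formula of~\cite{Zvonkine} by the
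Gromov--Witten theory of~$X$. Rossi~\cite{Rossi} expressed its primary
invariants through coverings with no simple ramification points, and showed
that the genus zero potential is polynomial exactly when $\chi>0$.
Recovering tangency conditions from descendants by a triangular system is
an idea we take from Maulik and Pandharipande~\cite{MP}. Pole bounds of the
shape $5g-5+2p$ are familiar in Gromov--Witten theory, see~\cite{EX,CI}.
Other sources are given where they are used.

\paragraph{Notation.} The following symbols keep their meaning in all
sections.

\bigskip
\noindent
\begin{tabular}{lp{27em}}
$n$, $q$, $D$ & The degree, the variable recording it, and
$q\,\partial/\partial q$.\\
$p$, $b_s$, $\theta_s$ & The number of marked points, their multiplicities,
and the ratios $b_s/m_{i(s)}$.\\
$G$, $\tG$, $N$ & A finite rotation group, its preimage in $SU(2)$, and the
order of~$G$.\\
$V$, $\eta$, $\omega$ & The orbifold cohomology of $X$, its pairing, and the
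class of an ordinary point.\\
$L$ & Quantum multiplication by $\omega$.\\
$[z^j]$ & Extraction of the coefficient of $z^j$.
\end{tabular}

\section{The algebras $\A_X$}
\label{Sec:A}

\subsection{A change of variables}

Let $t_{i,d}$, $1\le i\le k$, $d\ge1$, be variables. Put
$$
\bH_g(q,t)=\sum\frac{q^n}{c!\;|\Aut|}\prod t_{i,d}.
$$
The sum is over connected genus $g$ coverings with arbitrary ramification
over the $y_i$ and any number $c$ of further fixed simple ramification
points. The product has a factor $t_{i,d}$ for each preimage of $y_i$ of
multiplicity~$d$. Put
$$
\hH_{g;\mu}=
\frac{\partial^p\,\bH_g}{\partial t_{i(1),b_1}\cdots\partial t_{i(p),b_p}}.
$$
After taking derivatives, we impose the conditions
\begin{equation}\label{Eq:bounded}
t_{i,m_i}=1,\qquad t_{i,d}=0\quad\mbox{for }d>m_i.
\end{equation}
Then $\hH_{g;\mu}/|\Aut(\mu)|$ is the weighted series of
Theorem~\ref{Thm:algebra}. We write $t=0$ when the remaining variables
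vanish too; this gives $H_{g;\mu}$.

We are free to add {\em auxiliary} points $y_i$ with $m_i=1$. The empty
partition at such a point changes nothing, while the partition $(1)$
applies $D$ to the series.

Let $\bH_0^*$ be the part of $\bH_0$ with $c=0$. In new variables $Q$ and
$P_{i,d}$ put
$$
W=Q\frac{\partial}{\partial Q}\bH_0^*(Q,P),\qquad
W_{i,d}=\frac{\partial W}{\partial P_{i,d}},\qquad
\Phi_i(w)=\sum_{d\ge1}W_{i,d}\,w^d,
$$
$$
f_{i,b}=\frac1b\,[w^b]\,e^{b\Phi_i(w)}.
$$
Suppose that finitely many $t_{i,d}$ are nonzero. Since $W$ is divisible
by $Q$, the system
\begin{equation}\label{Eq:system}
Q=q\,\exp\Bigl(Q\frac{\partial W}{\partial Q}\Bigr),\qquad
P_{i,d}=\sum_{b\ge d}t_{i,b}\,[w^{b-d}]\,e^{b\Phi_i(w)}
\end{equation}
has a unique solution in $\Q[t][[q]]$. For a fixed $i$, the scaling
\begin{equation}\label{Eq:scaling}
t_{i,d}\mapsto\alpha^dt_{i,d},\qquad P_{i,d}\mapsto\alpha^dP_{i,d},\qquad
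q\mapsto q/\alpha,\qquad Q\mapsto Q/\alpha
\end{equation}
preserves $\bH_g$, $W$ and~(\ref{Eq:system}). It multiplies $f_{i,b}$ by
$\alpha^{-b}$ and fixes $f_{i',b}$ for $i'\ne i$.

If $t$ satisfies~(\ref{Eq:bounded}), so does $P$. In that case $P$ stands
for the variables $P_{i,d}$ with $d<m_i$. Let $\chi>0$.
Formula~(\ref{Eq:RH}) with $g=c=0$ bounds $n$, so $W$, the $W_{i,d}$ and the
$f_{i,b}$ are polynomials in $Q,P$. Solving~(\ref{Eq:system}) by descending
induction on $d$ expresses the $t_{i,d}$ as polynomials in $Q,P$. Hence
$$
\Delta=\det\frac{\partial(\log q,t)}{\partial(\log Q,P)}
$$
is a polynomial in $Q,P$. It equals $1$ at $Q=0$.

\begin{definition}
The algebra $\A_X\subset\Q[[q]]$ is generated by the series $Q$, $P_{i,d}$
and $\Delta^{-1}$ at $t=0$.
\end{definition}

The second group of equations in~(\ref{Eq:system}) is polynomial, and its
Jacobian with respect to $P$ is $1$ at $Q=0$. So the $P_{i,d}$ are algebraic
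over $\Q(Q)$, and $\A_X$ has transcendence degree one.

\begin{example}
If $m_i=1$ for $i\ge3$, only the coverings $z\mapsto z^d$ contribute to $W$,
and
\begin{equation}\label{Eq:W2}
W=\sum_dQ^dP_{1,d}P_{2,d}.
\end{equation}
For the orders $(1,1)$ we get $Q=qe^Q$ and $\Delta=1-Q$, so $\A_X=\A$. For
the orders $(2,3)$ we get $P_{1,1}=2QP_{2,1}$, $P_{2,2}=3QP_{1,1}$ and
$P_{2,1}=3Q^2+\frac92Q^2P_{1,1}^2$. Thus
$$
P_{1,1}=\frac{1-\sqrt{1-216\,Q^6}}{18\,Q^3}.
$$
\end{example}

\subsection{Quotients of the sphere}

Let $X=S^2/G$, so that $\chi=2/N$. Away from its marked points, a
$\mu$-marked covering lifts locally to $S^2$. This gives a multivalued
holomorphic map $\dev$ with monodromy in $G$. In suitable local coordinates
it is $z^{\theta_s}$ at the $s$th marked point and $z^2$ at each of the
$c(n)$ simple critical points. Elsewhere it is a local isomorphism.

\begin{lemma}\label{Lem:two}
Let $g=c=0$ and $p=2$, and number the marked points. If a covering exists,
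then $\theta_1=\theta_2$. If $\theta_1=\theta_2<1$, a covering exists
exactly when $O_{i(2)}=-O_{i(1)}$. It is then unique, and has $N\theta_1$
sheets and $b_1$ automorphisms.
\end{lemma}

\paragraph{Proof.}
Put the marked points at $0$ and $\infty$. The Schwarzian derivative of
$\dev$ is a quadratic differential with at most double poles at these points
and no other poles. It equals $\frac12(1-\theta_s^2)\,dz^2/z^2$ for both
$s=1$ and $s=2$. Hence $\theta_1=\theta_2$, and $\dev$ is a M\"obius
transform of $z^{\theta_1}$.

If $\theta_1<1$, the monodromy is a nontrivial rotation fixing $\dev(0)$ and
$\dev(\infty)$, so these points are antipodal. Conversely, such a pair of
points defines a covering, which depends only on the orbit of the pair. Its
degree is found by comparing areas. It is a function of $z^{b_1}$ with
multiplicity $b_1$ at $0$, so it has $b_1$ automorphisms.
\qed

\begin{proposition}\label{Prop:quotient}
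At $P=0$ we have $W=Q^N$ and $\Phi_i=\frac N{m_i}Q^Nw^{m_i}$, and the
differential of the polynomial $W_{i,d}$ vanishes for $d>m_i$. For $t=0$
the solution of~{\rm(\ref{Eq:system})} is $P=0$, $Q=qe^{Y/N}$, where
$Y=Y(N^2q^N)$.
\end{proposition}

\paragraph{Proof.}
Marking a preimage of an auxiliary point in Lemma~\ref{Lem:two} shows that
a covering with $g=c=0$ and $p=1$ has $\theta_1=1$. So only the covering
$S^2\to X$, with $N$ sheets and $N$ automorphisms, contributes to $W$ and
$\Phi_i$ at $P=0$. The first derivatives of $W_{i,d}$, $d>m_i$, count
coverings with $\theta_1>1\ge\theta_2$, and there are none. Thus $P=0$
solves the second group of equations. The first equation becomes
$Q=qe^{NQ^N}$, and we conclude using $Y(q)=qe^{Y(q)}$.
\qed

\bigskip

The next obstruction is a lifting invariant in the spirit of
Serre~\cite{Serre}.

\begin{proposition}\label{Prop:lifting}
If $h_{g,n;\mu}\ne0$, then $\Pi(n)>0$.
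\end{proposition}

\paragraph{Proof.}
On the covering surface choose a vector field that is nonzero outside one
general point. Its index there is $2-2g$. Remove this point, the marked
points and the $c(n)$ simple critical points. The direction of the field and
$\dev$ define a multivalued map to the unit tangent bundle of $S^2$, which
is $SO(3)$. Its lift to $SU(2)$ has monodromy in~$\tG$.

Near a point where $\dev=z^\theta$ tends to $\ba\in S^2$, the image of the
field turns by $2\pi(\theta-1)$. The local monodromy is therefore
$-e^{\pi\theta\ba}$. At a simple critical point this is $-1$. At the zero of
the field the monodromy is $1$, because the index is even. So the relation
in the fundamental group gives a solution of~(\ref{Eq:relation}).
\qed

\section{Counting coverings of an orbifold}
\label{Sec:coverings}

This section proves Theorem~\ref{Thm:algebra}. Up to the end of
Section~\ref{Ssec:genus0} the orders $m_i$ are arbitrary.

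\subsection{Results from Gromov--Witten theory}

We use the conventions of~\cite{MST}. The orbifold cohomology $V$ has a
basis $1$, $\omega$, $\phi_{i,j}$ ($1\le j<m_i$) of degrees $0$, $1$,
$j/m_i$. The nonzero pairings are $\eta(1,\omega)=1$ and
$\eta(\phi_{i,j},\phi_{i,m_i-j})=1/m_i$. The classes $\psi$ are those of the
coarse curve. We write a point of $V$ as
$$
u=v\cdot1+v'\omega+\sum_{i,j}m_i\,x_{i,m_i-j}\,\phi_{i,j},
\qquad Q=qe^{v'},
$$
so that $x_{i,j}=\eta(u,\phi_{i,j})$. For $\bt\in V[\psi]$ put
$$
\lla a_1,\dots,a_p\rra_g(\bt)=\sum_{n,r\ge0}\frac{q^n}{r!}\,
\la a_1,\dots,a_p,\underbrace{\bt,\dots,\bt}_r\ra_{g,n}.
$$
The third derivatives of $F(u)=\lla\;\rra_0(u)$ define the quantum product
$\star$ at $u$, and $L=\omega\,\star$. Gradients are taken with respect
to~$\eta$. We rely on four known results.

\paragraph{(A) Basic properties \cite{AGV,Tseng}.}
The invariants satisfy the string, dilaton and divisor equations and the
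genus zero topological recursion relation. The invariant
$\la a_1\psi^{l_1},\dots,a_p\psi^{l_p}\ra_{g,n}$ vanishes unless
$\sum(l_s+\deg a_s-1)=2g-2+n\chi$. Pushing the virtual classes forward to
$\oM_{g,p}$, with any number of extra insertions $u$, gives a cohomological
field theory with unit $\Omega^u$. It depends only on $x$ and~$Q$.

If $\chi>0$, the variables $v$, $x_{i,j}$, $Q$ have positive degrees $1$,
$j/m_i$, $\chi$. Then $\Omega^u_{g,p}$ is a polynomial in $x,Q$, and every
series $\lla\cdots\rra_g(u)$ is a polynomial in $v,v',x,Q$.

\paragraph{(B) Degeneration \cite{AF,OP}.}
Degenerate $X$ into a central line $\CP^1$ with a {\em cap} attached at each
$y_i$. The cap is a line with a point of order $m_i$ at $0$, attached at its
ordinary point $\infty$. We place the $\phi_{i,j}$ on the caps and each
$\omega$ on a component of our choice. An invariant of $X$ is then a sum
over connected bipartite graphs. Black vertices carry connected relative
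invariants of the central line and white vertices those of the caps, with
numbered relative points. An edge contributes its contact order, and a graph
has weight $1/|\Aut|$. In positive degree, the invariant of the central line
with $c$ insertions $\omega\psi$ is the Hurwitz number with $c$ simple
ramification points.

\paragraph{(C) Ancestors \cite{DW,KM,Givental}; see \cite{MST} for
orbifold lines.}
Let $u^\circ$ be a formal combination of the $\phi_{i,j}$, with coordinates
$x^\circ$. Let $\bt=u^\circ+\beta\omega\psi$, and let $u$ be the formal
solution of
\begin{equation}\label{Eq:string}
u=u^\circ+\beta\,\nabla\partial_\omega F(u).
\end{equation}
Then $\lla a_1,a_2\rra_0(\bt)=\lla a_1,a_2\rra_0(u)$ for
$a_1,a_2\in V[\psi]$. For $2g-2+p>0$ we have
\begin{equation}\label{Eq:ancestor}
\lla a_1,\dots,a_p\rra_g(\bt)=I_g\bigl([Sa_1]_+,\dots,[Sa_p]_+\bigr),
\end{equation}
where
\begin{multline*}
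I_g(a_1,\dots,a_p)=\\
\sum_{c\ge0}\frac{\beta^c}{c!}\int_{\oM_{g,p+c}}
\Omega^u_{g,p+c}\bigl(a_1(\psi_1),\dots,a_p(\psi_p),
\omega\psi_{p+1},\dots,\omega\psi_{p+c}\bigr).
\end{multline*}
Here $S=1+\sum_{l\ge0}S_{l+1}\psi^{-l-1}$ with
$\eta(S_{l+1}a,a')=\lla a\psi^l,a'\rra_0(u)$, and $[\;]_+$ discards the
negative powers of~$\psi$.

In each homogeneous correlator the dimension constraint determines the power
of $\beta$ from the monomial in $q,x^\circ$. So we may put $\beta=1$, and we
do so except when studying $I_g$.

\paragraph{(D) Teleman's theorem \cite{Teleman}; see also \cite{PPZ}.}
Suppose that the algebra of a cohomological field theory with unit is
semisimple. Then there is a series
$R(\psi)\in1+\psi\,{\rm End}(V)[[\psi]]$ such that the theory is the
following sum over stable graphs. The vertices carry the degree zero part of
the theory. The legs carry $R^{-1}(\psi)$, and the edges carry a power series
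in their two $\psi$-classes determined by $R$. Each vertex also has any
number $r$ of extra points, weighted by $1/r!$, which carry
$\psi(1-R^{-1}(\psi)1)$ and are then forgotten.

\subsection{The caps}

Consider a cap of order $m$. Put $\phi_m=\omega/m$, and
$$
\sigma_b=\phi_j\psi^l\qquad\mbox{for }b=lm+j,\quad1\le j\le m.
$$
We denote the connected invariants of the cap with contact orders
$d_1,\dots,d_h$ by $\la\,\cdots\,|\,d_1,\dots,d_h\ra_g$. The primary ones
were listed for $m\le5$ in~\cite{Rossi}, and an operator formula for all of
them is given in~\cite{HJK}. We prove the three facts that we need.

\begin{lemma}\label{Lem:cap}
{\rm(a)} The invariant
$\la\sigma_{b_1},\dots,\sigma_{b_r}\,|\,d_1,\dots,d_h\ra_g$ vanishes unless
$$
b_1+\dots+b_r=d_1+\dots+d_h+m(2g-2+r+h).
$$
In particular, if $h\ge1$ and all $b_s\le m$, it vanishes unless $g=0$ and
$h=1$.

{\rm(b)} If all $j_s<m$ and $\sum(m-j_s)=m-d$ with $d\ge1$, then
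$$
\la\phi_{j_1},\dots,\phi_{j_r}\,|\,d\ra_0=\frac1d\Bigl(\frac dm\Bigr)^{r-1}.
$$

{\rm(c)} The number $b\,\la\sigma_b\,|\,b\ra_0$ is nonzero, and equals $1$
for $b\le m$.
\end{lemma}

\paragraph{Proof.}
(a) The virtual dimension is $2g-2+r+h+\frac1m\sum d_s$ minus the sum of the
ages of the marked points.

(b) For $r\le1$ the moduli space consists of the map $z\mapsto z^d$, which
is unobstructed and has $d$ automorphisms. Let $r\ge2$. Take a connected
component of the preimage of $0$. Add the local degrees of the noncontracted
branches meeting it and the numbers $m-j_s$ of the marked points lying on
it. The monodromy condition makes this sum a positive multiple of $m$. The
total over all components is $m$, so the preimage of $0$ is connected. The
preimage of $\infty$ is connected too, and the genus is $0$. Hence there is
exactly one noncontracted component. It is $z\mapsto z^d$, attached to a
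contracted curve $C_0$ that carries the $r$ marked points.

So the action of $\C^*$ on the cap has a single fixed locus in the moduli
space. We localize as in~\cite{JPT}, with weight $1$ on the coarse tangent
line at~$0$. Let $T$ be the flat line bundle on $C_0$ induced by the
orbifold tangent line at~$0$. By Riemann--Roch, $H^0(T)=0$, the space
$H^1(T)$ has dimension $r-1$, and $H^1(T^*)=0$. Mumford's relation
$c\bigl(H^1(T)\oplus H^1(T^*)^*\bigr)=1$ (see~\cite{BGP}) shows that the
equivariant Euler class of $H^1(T)$ is $m^{1-r}$. The invariant is therefore
$$
E\int_{\oM_{0,r+1}}\frac{m^{1-r}}{1/d-\psi_{r+1}}
=E\,\Bigl(\frac dm\Bigr)^{r-1}.
$$
The factor $E$ accounts for the noncontracted component, the order of the
node and the automorphisms. It depends only on $d$ and $m$.

To find $E$, take the orbifold with orders $(m,m)$ at $u=0$, $q=1$. By~(B),
part~(a) and the cases $r\le1$, we have $\omega\star\omega=m^2$ and
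$\omega\star\phi_{1,j}=m\,\phi_{2,m-j}$. Choose $j,j'\ge1$ with $j+j'=m-d$.
Then~(B) and associativity give
$$
\la\phi_{m-j},\phi_{m-j'}\,|\,d\ra_0
=\eta(\phi_{2,m-j}\star\phi_{2,m-j'},\phi_{1,d})
=\eta(\phi_{1,j}\star\phi_{1,j'},\phi_{1,d})=\frac1m,
$$
where the last value comes from the orbifold cup product. Hence $E=1/d$.

(c) For $b\le m$ use~(b) and the divisor equation. For $b>m$ take the
orbifold with orders $(m,M)$, $M>b$, at $u=0$. By~(B) and~(b),
$$
\la\sigma_{b'},\phi_{2,b'}\ra_{0,b'}=\la\sigma_{b'}\,|\,b'\ra_0
\quad(b'<M),
\qquad
\omega\star\phi_{2,b}=m\,q^m\phi_{2,b-m}.
$$
Compute $\la\sigma_b,\omega,\phi_{2,b}\ra_{0,b}$ once by the divisor equation
and once by the topological recursion relation. This gives
$b\,\la\sigma_b\,|\,b\ra_0=m\,\la\sigma_{b-m}\,|\,b-m\ra_0$.
\qed

\subsection{Genus zero}
\label{Ssec:genus0}

Put
$$
x_i(z)=\sum_{j<m_i}x_{i,j}z^j,\qquad w_i=ze^{x_i(z)},\qquad
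P_{i,d}(x)=\frac{m_i}d\,[z^{m_i}]\,w_i^d=[w_i^{-d}]\,z^{-m_i}.
$$
The last equality is the Lagrange inversion formula. The values $P(x)$
satisfy~(\ref{Eq:bounded}). The map $x\mapsto P(x)$ is triangular, with
linear part $P_{i,d}=m_ix_{i,m_i-d}$, so it has a polynomial inverse. Note
that $\partial_{\phi_{i,j}}P_{i,d}=[z^j]\,w_i^d$.

By Lemma~\ref{Lem:cap}, a white vertex of positive degree whose insertions
are all of the form $\phi_{i,j}$, $j<m_i$, is a leaf of genus $0$. The sum of
all such leaves of degree $d$, including the factor of the edge, is
$P_{i,d}(x)$. So~(B) gives
\begin{equation}\label{Eq:F}
F=(\mbox{degree $0$ terms})+\bH_0^*(Q,P(x)),\qquad
\partial_\omega F=\tfrac12v^2+W(Q,P(x)),
\end{equation}
\begin{equation}\label{Eq:FH}
\lla\;\rra_g(\bt)=(\mbox{degree $0$ terms})+\bH_g(q,t),\qquad t=P(x^\circ).
\end{equation}
By the dimension constraint, the degree $0$ terms in~(\ref{Eq:FH}) form a
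polynomial in $x^\circ$, which vanishes for $g>0$.

\begin{proposition}\label{Prop:genus0}
Let $u$ solve~{\rm(\ref{Eq:string})}. Then $v=v'=Q\,\partial W/\partial Q$,
and $(Q,P(x))$ is the solution of~{\rm(\ref{Eq:system})} for $t=P(x^\circ)$.
Moreover, for all $i$ and $b$,
\begin{equation}\label{Eq:disc}
D\,\frac{\partial\bH_0}{\partial t_{i,b}}=f_{i,b}(Q,P).
\end{equation}
\end{proposition}

\paragraph{Proof.}
We omit the index $i$. By~(\ref{Eq:F}), equation~(\ref{Eq:string}) reads
\begin{equation}\label{Eq:positive}
v'=v=Q\frac{\partial W}{\partial Q},\qquad
x(z)\equiv x^\circ(z)+\Phi(w)\pmod{z^m}.
\end{equation}
Put $w^\circ=ze^{x^\circ(z)}$. Then $w^\circ=we^{-\Phi(w)}(1+O(z^m))$, so
$$
z^{-m}=\sum_{b\le m}t_b\,(w^\circ)^{-b}+O(1)
=\sum_{b\le m}t_b\,w^{-b}e^{b\Phi(w)}+O(1).
$$
Taking the coefficient of $w^{-d}$ gives~(\ref{Eq:system}).

Next, by~(C), the divisor equation and~(\ref{Eq:FH}),
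$$
x_j-x_j^\circ=\lla\omega,\phi_j\rra_0(u)=\lla\omega,\phi_j\rra_0(\bt)
=[z^j]\sum_b\Bigl(D\frac{\partial\bH_0}{\partial t_b}\Bigr)(w^\circ)^b.
$$
So for $b<m$ the left side of~(\ref{Eq:disc}) is the coefficient of
$(w^\circ)^b$ in $\Phi(w)$. By Lagrange inversion it equals $f_b$.

To reach every $b$, apply this to the orbifold whose $k$ orders all equal a
large number $M$. We obtain~(\ref{Eq:disc}) for $b<M$, for arbitrary
$t_{i,d}$ with $d<M$, and for $t_{i,M}=1$. By the
scalings~(\ref{Eq:scaling}) it holds for all nonzero $t_{i,M}$. Each
coefficient of $q^n$ is a polynomial in $t$, so it holds for $t_{i,M}=0$ as
well.
\qed

\bigskip

When differentiating, we take $\log Q$ as the coordinate along $\omega$. This
amounts to adding $\omega\log q$ to both $u$ and $u^\circ$. The differential
of $\nabla\partial_\omega F$ is $L$, so~(\ref{Eq:string}) gives
\begin{equation}\label{Eq:du}
(1-L)\,du=du^\circ .
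\end{equation}
We can eliminate $v$ by~(\ref{Eq:positive}), and the changes $x\mapsto P$ and
$x^\circ\mapsto t$ have the same constant Jacobian. Hence
$$
\Delta=\det(1-L).
$$

\subsection{The quantum product}

From now on $\chi>0$. Generic semisimplicity of the product is known from
mirror symmetry~\cite{MT,Rossi}, but we need more precise descriptions. The
first one concerns quotients; for dihedral groups the ring was computed by
Zaslow~\cite{Zaslow}.

\begin{proposition}\label{Prop:class}
Let $X=S^2/G$, $x=0$ and $Q=1$. The linear map
$$
1\mapsto[1],\qquad\omega\mapsto N\,[-1],\qquad
\phi_{i,j}\mapsto\sum_{\ba\in O_i}\bigl[e^{\pi j\ba/m_i}\bigr]
$$
is an isomorphism of $(V,\star)$ onto the center of $\C[\tG]$. The form
$\eta(1,\cdot)$ becomes $1/N$ times the coefficient of $[-1]$.
\end{proposition}

\paragraph{Proof.}
Every element of $\tG$ other than $\pm1$ is uniquely of the form
$e^{\pi\theta\ba}$ with $0<\theta<1$. So the map is a linear bijection onto
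the center, and it matches the pairings. We compare the three-point
functions.

Those containing $1$ are pairings. The others that contain $\omega$ are
second derivatives of $W$. By Proposition~\ref{Prop:quotient} and
Lemma~\ref{Lem:two}, we have $\la\omega,\omega,\omega\ra=N^2$ and
$\la\omega,\omega,\phi_{i,j}\ra=0$. Also,
$\la\omega,\phi_{i,j},\phi_{i',j'}\ra$ equals $N/m_i$ if $O_{i'}=-O_i$ and
$j'=j$, and vanishes otherwise. The group algebra gives the same values.

For three twisted classes of degrees $\theta_1,\theta_2,\theta_3$, the group
algebra gives $1/N$ times the number of triples $\ba_s\in O_{i(s)}$ with
\begin{equation}\label{Eq:triple}
e^{\pi\theta_1\ba_1}e^{\pi\theta_2\ba_2}e^{\pi\theta_3\ba_3}=-1.
\end{equation}
By~(\ref{Eq:F}), the third derivative of $F$ has three kinds of nonzero
terms. We match them with three kinds of solutions.

The term of degree $0$ is $1/m_i$ if the three classes belong to the same
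point $y_i$ and $\sum\theta_s=1$. It matches the solutions with
$\ba_1=\ba_2=\ba_3$.

Suppose that two derivatives, say the first two, fall on the same
$P_{i,d}(x)$. Then $d/m_i=\theta_1+\theta_2-1$, and they produce the factor
$d/m_i$. By Lemma~\ref{Lem:two} the term is $1/m_i$ if $\theta_3=d/m_i$ and
$O_{i(3)}=-O_i$, and vanishes otherwise. It matches the solutions with
$\ba_1=\ba_2=-\ba_3$.

The remaining term counts coverings with $g=c=0$ and three numbered marked
points. Such a covering has no automorphisms. It carries a spherical metric
with three cone angles $2\pi\theta_s<2\pi$, so it is the double of a convex
spherical triangle~\cite{LT}. Developing one half gives a counterclockwise
triangle with vertices $\ba_s\in O_{i(s)}$ and angles $\pi\theta_s$, defined
up to the free action of $G$. Conversely, the double of such a triangle has
monodromy in $G$ and so covers $X$.

These triangles correspond to the solutions of~(\ref{Eq:triple}) whose points
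do not lie on one axis. Indeed, the rotation by $2\pi\theta_s$ about a vertex
is the product of the reflections in the adjacent sides, so the product
in~(\ref{Eq:triple}) is $\pm1$. By continuity the sign is that of the octant,
where ${\bf ijk}=-1$. Conversely, in such a solution $\ba_1\ne\pm\ba_2$. The
data $\ba_1,\ba_2,\theta_1,\theta_2$ determine one counterclockwise
triangle, and by~(\ref{Eq:triple}) its third vertex and angle are $\ba_3$ and
$\pi\theta_3$.
\qed

\bigskip

By homogeneity, at $x=0$ and any $Q\ne0$ the algebra is semisimple and the
eigenvalues of $L$ are $\pm NQ^{N/2}$. Hence $\A_X=\Q[Q,(1-Y)^{-1}]$ for a
quotient.

Now let $X$ be bad and $Q\ne0$. Put
$$
A(\lambda)=\sum_{d=1}^{m_1}A_d\lambda^d,\quad A_d=dP_{1,d},\qquad
B(\lambda)=\sum_{d=1}^{m_2}B_d\lambda^{-d},\quad B_d=dQ^dP_{2,d}.
$$
The equation $A=B$ has $m_1+m_2=\dim V$ roots. They are the critical points
of the mirror Laurent polynomial of Milanov and Tseng~\cite{MT}. We give a
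tangent vector $\delta\in V$ the coordinates $\delta v$ and $\xi_j$,
$-m_2<j<m_1$, where $\xi_0=\delta\log Q$ and
$$
\delta x_1(z)\equiv\sum_{j\ge1}\xi_j\,w_1^j\pmod{z^{m_1}},\qquad
\delta x_2(z)\equiv\sum_{j\ge1}\xi_{-j}\,(Qw_2)^j\pmod{z^{m_2}}.
$$
For a root $\lambda$, let $\xi(\lambda)$ be the vector with $\xi_j=\lambda^j$
and $\delta v=A(\lambda)$.

\begin{proposition}\label{Prop:bad}
For every root $\lambda$ and every $a\in V$ we have
$a\star\xi(\lambda)=\eta(a,\xi(\lambda))\,\xi(\lambda)$. The eigenvalues of
$L$, with multiplicities, are the values of $A$ at the roots. If the roots
are distinct, the algebra is semisimple.
\end{proposition}

\paragraph{Proof.}
The definition of $P(x)$ gives
$$
\delta P_{1,d}=\sum_{j\ge1}A_{d+j}\,\xi_j,\qquad
\delta(Q^dP_{2,d})=\sum_{j\ge0}B_{d+j}\,\xi_{-j}.
$$
By~(\ref{Eq:W2}) and~(\ref{Eq:F}), the components of
$\nabla\partial_\omega F$ along $x_1$, $x_2$, $\log Q$ and $v$ are
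$\sum Q^dP_{2,d}w_1^d$, $\sum P_{1,d}(Qw_2)^d$, $v$ and
$\sum dQ^dP_{1,d}P_{2,d}$. Differentiating, we find that $L$ acts by
$$
\xi_j\mapsto\sum_dB_d\,\xi_{j-d},\qquad
\xi_{-j}\mapsto\sum_dA_d\,\xi_{d-j}\qquad(j>0),
$$
$$
\xi_0\mapsto\delta v,\qquad
\delta v\mapsto\sum_{d,d'}A_dB_{d'}\,\xi_{d-d'}.
$$
So $L\xi(\lambda)=A(\lambda)\xi(\lambda)$. If the roots are distinct, these
vectors form a basis, by the Vandermonde determinant. This happens at $x=0$,
hence generically, and the description of the spectrum follows by continuity.

Generically the eigenvalues are distinct. This is clear if $m_1$ or $m_2$
is~$1$. Otherwise note that, up to rescaling $\lambda$, the coefficients of
$A$ and $B$ are arbitrary. For $\lambda\ne\lambda'$ the equalities
$A(\lambda)=B(\lambda)=A(\lambda')=B(\lambda')$ are three independent linear
conditions on them, while $(\lambda,\lambda')$ has two parameters.

Thus $\xi(\lambda)$ is an eigenvector of every $a\,\star$, first generically
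and then everywhere by continuity. Pairing with $1$ gives the eigenvalue,
since $\eta(1,\xi(\lambda))=1$. A basis of common eigenvectors implies
semisimplicity.
\qed

\subsection{Poles}

Let ${\bf h}=\sum a_r\star a^r$, where $a_r$ and $a^r$ are dual bases of $V$.
Put $Z_g(a)=\eta({\bf h}^g,a)$. Here and below, products in $V$ are quantum
products. The degree zero part of $\Omega^u_{g,p}(a_1,\dots,a_p)$ is
$Z_g(a_1\cdots a_p)$. Note that $2g-2+p>0$ if and only if $\nu>0$.

\begin{proposition}\label{Prop:poles}
Let $\nu>0$, and regard $x,Q,\beta$ as independent variables.

{\rm(a)} The series $\det(1-\beta L)^\nu I_g(a_1,\dots,a_p)$ is a polynomial
in $x,Q,\beta$.

{\rm(b)} At a semisimple point $(x,Q)$, let $\ell\ne0$ be an eigenvalue of
$L$ and $\be$ the idempotent of its eigenspace. There is $\bK\in\be V$,
independent of $g$, $p$ and the $a_s$, such that
$$
\lim_{\beta\to1/\ell}(1-\beta\ell)^\nu I_g(a_1,\dots,a_p)
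=J_{g,p}\;Z_g\bigl(\be\,\bK^{3g-3+p}\,a_1(0)\cdots a_p(0)\bigr).
$$
\end{proposition}

\paragraph{Proof.}
At a semisimple point apply~(D). Treat the points carrying $\beta\omega\psi$
as extra points too. Then each extra point carries
$$
\psi\bigl(1-R^{-1}(\psi)(1-\beta\omega)\bigr)
=\beta\omega\psi+T_2\psi^2+T_3\psi^3+\cdots,
$$
where the $T_l$ have degree at most $1$ in $\beta$. This series is divisible
by $\psi$, so a genus $0$ vertex with fewer than three other half-edges
contributes $0$. We are left with a finite sum over the stable graphs of type
$(g,p)$, with a primitive idempotent chosen at each vertex.

Consider a vertex of genus $g'$ with $h$ half-edges and legs, and with $r$
extra points carrying terms $T_l\psi^l$, $l\ge2$. For dimension reasons
$r\le3g'-3+h$. Let $\ell'$ be the eigenvalue of $L$ on its idempotent. By the
dilaton equation, the sum over the points carrying $\beta\omega\psi$
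multiplies the vertex by $(1-\beta\ell')^{-(2g'-2+h+r)}$. So the vertex has
at most $5g'-5+2h$ linear factors in its denominator. The sum of these bounds
over the vertices is $\nu$ minus the number of edges. The degree in $\beta$
of the numerator is at most $\sum r$, which does not exceed the number of
these factors.

Hence the series in~(a) is a polynomial in $\beta$ of degree at most
$\nu\dim V$ at every semisimple point. Its coefficients are polynomials in
$x,Q$, and the semisimple points are dense by Propositions~\ref{Prop:class}
and~\ref{Prop:bad}. This proves~(a).

A pole of order $\nu$ requires the graph with one vertex and $r=3g-3+p$. Then
all $r$ points carry $T_2\psi^2$, and the legs carry no $\psi$-classes. This
gives~(b), with $\bK=\be\,T_2$ at $\beta=1/\ell$.
\qed

\subsection{Proof of Theorem~\ref{Thm:algebra}}

We prove the weighted statement. Denote by $\sigma_{i,b}$ the class
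$\sigma_b$ on the $i$th cap, and put
$$
F_{g;\mu}=\lla\sigma_{i(1),b_1},\dots,\sigma_{i(p),b_p}\rra_g(\bt).
$$

{\bf The series $F_{g;\mu}$.}
We claim that $\Delta^{\nu^+}F_{g;\mu}\in\Q[Q,P]$ for $(g,p)\ne(1,0)$.
By~(\ref{Eq:positive}), the series $v$, $v'$, $x$ and $x^\circ$ lie in
$\Q[Q,P]$. For $\nu>0$ the claim then follows from~(\ref{Eq:ancestor}), (A)
and Proposition~\ref{Prop:poles}. All genus zero two-point series are
polynomials by~(C) and~(A). The cases $g=0$, $p\le1$ reduce to them by the
dilaton equation
$$
\lla\psi-\bt,a_1,\dots,a_p\rra_0(\bt)=(p-2)\,\lla a_1,\dots,a_p\rra_0(\bt).
$$
In view of~(\ref{Eq:FH}), this proves the theorem for $p=0$.

{\bf From $F_{g;\mu}$ to $\hH_{g;\mu}$.}
Let $p\ge1$. Apply~(B) with the classes $\omega\psi$ from $\bt$ on the
central line. We regard the $p$ classes $\sigma$ as legs of white vertices.
The white vertices without legs sum to the weights $t$, as in~(\ref{Eq:FH}),
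and we erase them. We obtain
\begin{equation}\label{Eq:graphs}
F_{g;\mu}=\sum_{\rm graphs}\frac1{|\Aut|}\prod_{\rm edges}d\;
\prod_{\rm white}(\mbox{cap term})\prod_{\rm black}\hH_{g';\mu'}.
\end{equation}
Every white vertex now has a leg. Every black vertex has an edge, and $\mu'$
lists the contact orders of its edges. In particular, no black vertex has
type $(1,0)$. A cap term includes the insertions of $u^\circ$. By
Lemma~\ref{Lem:cap}(a) it is a polynomial in $x^\circ$, and the sum is
finite.

We call a black vertex of genus $0$ a {\em disc} if it has one edge, and a
{\em cylinder} if it has two. The other black vertices are {\em stable}. A
black vertex of genus $g'$ with $p'$ edges has $\nu'=5g'-5+2p'$.

\begin{lemma}\label{Lem:graphs}
If a graph has a stable vertex, then $\sum_{\rm stable}\nu'\le\nu$. Equality
holds only if there is one stable vertex, of type $(g,p)$, joined to $p$
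white vertices of genus $0$. Each of these has one leg, and its other edges
lead to discs.
\end{lemma}

\paragraph{Proof.}
For a white vertex, let $g'$ be its genus, $r$ its number of legs and $h$ its
number of edges not leading to discs. Then $r\ge1$, and $h\ge1$ because the
graph is connected. Discs have $\nu'=-3$ and cylinders have $\nu'=-1$. So the
formula for the genus of the graph gives
$$
\nu=\sum_{\rm stable}\nu'-\#\{\mbox{cylinders}\}
+\sum_{\rm white}\bigl(5g'+3(h-1)+2(r-1)\bigr).
$$
Each cylinder is connected to a stable vertex by a path, so one of its edges
ends at a white vertex with $h\ge2$. For such a vertex $3(h-1)>h$. This
proves the inequality. Equality forces $g'=0$ and $h=r=1$ at all white
vertices.
\qed

\bigskip

By Lemma~\ref{Lem:cap}(a), the contact orders at a white vertex add up to at
most the sum of the numbers $b_s$ on its legs. Equality requires genus $0$,
one leg, one edge and no insertion of $u^\circ$. So one term
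of~(\ref{Eq:graphs}) is
$$
\prod_{s=1}^pb_s\,\la\sigma_{b_s}\,|\,b_s\ra_0\cdot\hH_{g;\mu},
$$
and in all other terms every $\mu'$ has a smaller sum of parts than $\mu$.
The displayed coefficient is nonzero by Lemma~\ref{Lem:cap}(c). Induction on
$\sum b_s$ and Lemma~\ref{Lem:graphs} now give
$\Delta^{\nu^+}\hH_{g;\mu}\in\Q[Q,P]$. Theorem~\ref{Thm:algebra} is proved.
\qed

\begin{remark}\label{Rem:genus1}
The genus one formula of Dijkgraaf and Witten~\cite{DW} reads
$\lla\;\rra_1(\bt)=\lla\;\rra_1(u)-\frac1{24}\log\det(1-L)$. For dimension
reasons $\lla\;\rra_1(u)=-v'/24$. So the excluded series is
$$
H_{1;\emptyset}=-\frac1{24}\Bigl(\log\Delta+Q\frac{\partial W}{\partial Q}\Bigr).
$$
For the orders $(2,2,2)$ the group $\tG$ is the quaternion group, and
$\Delta=(1-4Q^2)^4(1+4Q^2)$. We get $h_{1,n;\emptyset}=\frac12,\,3,\,40$ for
$n=2,4,6$, in agreement with a direct count in the symmetric group.
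\end{remark}

\section{Coverings with many sheets}
\label{Sec:asymptotic}

In this section $t=0$. We locate the dominant singularities of the series,
compute their leading terms, and deduce Theorems~\ref{Thm:Lambert}
and~\ref{Thm:asymptotic}.

\subsection{The singular points}

\begin{proposition}\label{Prop:singular}
There are numbers $\rho,K>0$, a finite set of {\em singular points} on the
circle $|q|=\rho$, and a linear subspace $U$ of the space with coordinates
$(x,Q)$, with the following properties.

{\rm(i)} The series $(x,Q)$ converge absolutely for $|q|\le\rho$ and take
values in~$U$. Semisimple points are dense in~$U$.

{\rm(ii)} At all nonsingular points of the closed disc, $x$ and $Q$ are
analytic and $\Delta\ne0$.

{\rm(iii)} Let $q_0$ be singular. Near its image in $U$, the operator $L$ has
exactly one eigenvalue $\ell$ close to $1$, possibly multiple. It is a
holomorphic function, equal to $1$ at that point. Near $q_0$, the functions
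$x$, $Q$ and $q$ are holomorphic in $\eps=1-\ell$, and
$$
\eps^2\sim2K\,(1-q/q_0).
$$
\end{proposition}

\paragraph{Proof.}
For a quotient take $U=\{x=0\}$ and $\ell=\sqrt Y$. The series $Y(q)$ is
singular on its circle of convergence only at $q=1/e$, and this is the only
point of the closed disc where $Y=1$. Near it, $(1-Y)^2\sim2(1-eq)$. So the
singular points are the $N$ roots of $N^2q_0^N=1/e$, and $K=N/4$.

For a bad orbifold we follow the usual treatment of positive
systems~\cite[Section~VII.6]{FS}. Let $\Sigma$ be the group of pairs
$(\alpha_1,\alpha_2)$ with $\alpha_i^{m_i}=1$, acting by the
scalings~(\ref{Eq:scaling}). It acts linearly on $(x,Q)$, respects $\eta$ and
$\star$, and sends $\xi(\lambda)$ to $\xi(\lambda/\alpha_1)$. Let $\Sigma_0$
be the subgroup $\alpha_1\alpha_2=1$, and $U$ its fixed locus. The solution
of~(\ref{Eq:system}) is unique, so it lies in $U$. The points with $x=0$ and
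$Q\ne0$ belong to $U$ and are semisimple, so semisimple points are dense
in~$U$.

By~(\ref{Eq:positive}), the series $x$, $Q$ and $v$ have nonnegative
coefficients. Let $\rho>0$ be their smallest radius of convergence. For
$0<q<\rho$, the function $A$ increases and $B$ decreases on $(0,\infty)$. So
there is one positive root $\lambda$. Put $\ell=A(\lambda)$ and
$\xi=\xi(\lambda)$. The vector $\xi$ has positive coordinates in the basis
$1,\omega,\phi_{i,j}$. Pairing it with~(\ref{Eq:du}) gives
\begin{equation}\label{Eq:ell}
(1-\ell)\,\eta(\xi,du)=\ell\;d\log q.
\end{equation}
Hence $\ell<1$, and every term of $A(\lambda)$ and $B(\lambda)$ is less
than~$1$. This gives $q\le Q<\lambda<1$ and $P_{i,d}<q^{-d}$. So $\rho\le1$
and the series converge at~$\rho$. We mark their values there with a star.

For $|q|\le\rho$ and any root $\lambda$ we have
\begin{equation}\label{Eq:radius}
|A(\lambda)|\le\min\bigl(A_*(|\lambda|),B_*(|\lambda|)\bigr)\le\ell_*.
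\end{equation}
Wherever $\Delta\ne0$, the solution is analytic by the implicit function
theorem. By Pringsheim's theorem it is not analytic at $\rho$, so $\ell_*=1$.

If $A(\lambda)=B(\lambda)=1$, then~(\ref{Eq:radius}) forces
$|\lambda|=\lambda_*$, and every term of $A(\lambda)$ and $B(\lambda)$ equals
the corresponding starred term. The top terms give
$\lambda=\lambda_*/\alpha_1$ and $Q=Q_*/(\alpha_1\alpha_2)$ for some element
of $\Sigma$. Since $Q=qe^v$ and $|v|\le v_*$, it follows that
$q=\rho/(\alpha_1\alpha_2)$. We take these as the singular points, which
proves~(ii).

By symmetry it is enough to prove~(iii) for $q_0=\rho$. The roots with $A=1$
are simple, and $\Sigma_0$ permutes them simply transitively. So on $U$ they
give a single holomorphic eigenvalue $\ell$. On the $\Sigma_0$-invariant
vectors, the kernel of $1-L$ is spanned by the average $\bar\xi$ of $\xi$
over $\Sigma_0$. The image of $1-L$ does not contain $\omega$, because
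$\eta(\xi,\omega)=1$. Hence the solutions $(u,q)$ of~(\ref{Eq:string}) over
$U$ form a smooth curve near this point, with tangent vector $(\bar\xi,0)$.

Along $\bar\xi$ no coefficient of $A$ or $B$ decreases, and $B_{m_2}$ has a
positive derivative. Since $A'(\lambda_*)>0>B'(\lambda_*)$, the derivative
$\partial_{\bar\xi}\ell$ is positive. So $\eps$ is a coordinate on the curve,
and~(\ref{Eq:ell}) gives~(iii) with
$K=\partial_{\bar\xi}\ell/\eta(\xi,\bar\xi)>0$.
\qed

\subsection{The leading terms}

Fix a singular point $q_0$. Near its image in $U$, let $\be$ be the
idempotent of the generalized eigenspace of $\ell$. It is holomorphic. The
identity $\omega\,\be=\ell\,\be$ holds at semisimple points, hence on the
whole neighborhood.

\begin{proposition}\label{Prop:leading}
For $\nu>0$ the series $\hH_{g;\mu}$ is meromorphic in $\eps$, and
$$
\hH_{g;\mu}=\frac{J_{g,p}\,K^{3g-3+p}}{\eps^\nu}
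\Bigl(Z_g\bigl(\be\,\nabla f_{i(1),b_1}\cdots\nabla f_{i(p),b_p}\bigr)
+O(\eps)\Bigr),
$$
where $Z_g$ and its argument are evaluated at $q_0$.
\end{proposition}

\paragraph{Proof.}
{\bf Descendants.} By Proposition~\ref{Prop:poles}(a), the function
$(1-\beta\ell)^\nu I_g$ is meromorphic on $U\times\C$ near our point and
$\beta=1$. Its poles can only lie on the smooth hypersurface $\beta\ell=1$.
By part~(b) it has no pole at a general point of this hypersurface, so it is
holomorphic. The case $(g,p)=(0,4)$ shows that $\bK$ extends holomorphically
along the hypersurface. Hence the formula in part~(b) holds at our point,
even if the point is not semisimple.

Now put $\beta=1$ and $u=u(q)$. For $a\in V$ we obtain
$$
\lla a,1,1\rra_0(\bt)=\frac{\eta(\be,a)+O(\eps)}\eps,\qquad
\lla a,1,1,\omega\rra_0(\bt)=\frac{\eta(\bK,a)+O(\eps)}{\eps^3}.
$$
By the divisor equation, the second series is $D$ applied to the first. Since
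$D\eps\sim-K/\eps$, we get $\bK=K\be$. So by~(\ref{Eq:ancestor}) there are
vectors $\zeta'_{i,b}\in\be V$, independent of $g$ and $\mu$, such that
\begin{equation}\label{Eq:leading}
F_{g;\mu}=\frac{J_{g,p}\,K^{3g-3+p}}{\eps^\nu}
\Bigl(Z_g\bigl(\be\,\zeta'_{i(1),b_1}\cdots\zeta'_{i(p),b_p}\bigr)
+O(\eps)\Bigr).
\end{equation}
For $b\le m_i$ we have $\zeta'_{i,b}=\be\,\phi_{i,b}$. If $p=0$, this
finishes the proof.

{\bf Coverings.} The induction in the proof of Theorem~\ref{Thm:algebra} now
shows that $\hH_{g;\mu}$ has a pole of order at most $\nu^+$ in $\eps$. So
only the graphs that give equality in Lemma~\ref{Lem:graphs} contribute
to~(\ref{Eq:graphs}) at order $\eps^{-\nu}$. Their sum has the form
$$
\sum_{\mu'}\;\prod_{s=1}^pM^{i(s)}_{b_s,b_s'}\cdot\hH_{g;\mu'},
$$
where $\mu'$ has the numbered parts $b_s'$ at the points $y_{i(s)}$. The entry
$M^i_{b,b'}$ is the sum over the white vertices of genus $0$ with the leg
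$\sigma_{i,b}$, one free edge of order $b'$, and any number of discs. It is
holomorphic in $\eps$ and independent of $g$ and $\mu$. By
Lemma~\ref{Lem:cap}, the matrix $M^i$ is triangular with nonzero constants on
the diagonal, and $M^i_{b,b'}=\delta_{b,b'}$ for $b\le m_i$.

Inverting these matrices, we see that~(\ref{Eq:leading}) holds for
$\hH_{g;\mu}$ with new vectors $\zeta_{i,b}\in\be V$ in place of
$\zeta'_{i,b}$. Again $\zeta_{i,b}=\be\,\phi_{i,b}$ for $b\le m_i$.

{\bf The vectors $\zeta_{i,b}$.} Take $g=0$ and three parts. The first is $b$
at $y_i$, and the second is $1$ at an auxiliary point. The third is either
$j<m_{i'}$ at $y_{i'}$, or $1$ at another auxiliary point. Put
$a=\phi_{i',j}$ or $a=\omega$ accordingly. By~(\ref{Eq:disc}), the series
$\hH_{0;\mu}$ is $\partial f_{i,b}/\partial t_{i',j}$ or $Df_{i,b}$.
By~(\ref{Eq:du}), it equals
$$
\eta\bigl(\nabla f_{i,b},(1-L)^{-1}a\bigr)
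=\frac{\eta(\nabla f_{i,b},\be\,a)+O(\eps)}\eps.
$$
Thus $\eta(\zeta_{i,b},\be\,a)=\eta(\nabla f_{i,b},\be\,a)$. The vectors
$\be\,a$ span $\be V$, because $\be\,\omega=\be$, and $\eta$ is nondegenerate
on $\be V$. Hence $\zeta_{i,b}=\be\,\nabla f_{i,b}$.
\qed

\bigskip

By Theorem~\ref{Thm:algebra} and Proposition~\ref{Prop:singular}, the
transfer theorem for finitely many singularities~\cite[Theorem~VI.5]{FS}
applies. Using~(\ref{Eq:bg}), we obtain for $\nu>0$
\begin{equation}\label{Eq:transfer}
[q^n]\,\hH_{g;\mu}=\bb_g\,K^{\frac{g-1}2}\,n^{\frac52(g-1)+p-1}
\bigl(\Xi(n)+O(\rho^{-n}n^{-1/2})\bigr),
\end{equation}
where
$$
\Xi(n)=\sum_{q_0\ {\rm singular}}q_0^{-n}\,
Z_g\bigl(\be\,\nabla f_{i(1),b_1}\cdots\nabla f_{i(p),b_p}\bigr).
$$

\subsection{Proofs of Theorems~\ref{Thm:Lambert} and~\ref{Thm:asymptotic}}

Adding the partition $(1)$ at an auxiliary point multiplies both sides of the
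formulas in Theorem~\ref{Thm:asymptotic} by $n$. (In part~(b) we shall see
that its constant $\kappa$ is $1$.) So in proving that theorem we may assume
that $\nu>0$.

\paragraph{Proof of Theorem~\ref{Thm:asymptotic}(a).}
At a singular point we have $Q^N=N^{-2}$, $q_0=Qe^{-1/N}$ and
$\be=(1+\omega)/2$. Write $b=lm_i+j$ with $1\le j\le m_i$, and put
$\theta=b/m_i$. Proposition~\ref{Prop:quotient} gives
$$
\nabla f_{i,b}=\sum_{d\le m_i}\nabla W_{i,d}\cdot[w^{b-d}]\,e^{b\Phi_i(w)}
=\frac{(\theta/N)^l}{l!}\,\nabla f_{i,j}.
$$
We saw above that $\be\,\nabla f_{i,j}=\be\,\phi_{i,j}$. Note also that
$\theta^l/l!=\theta^{\lfloor\theta\rfloor}/\lfloor\theta\rfloor!$, whether or
not $\theta$ is an integer.

Define $l_s$ and $j_s$ in this way for each part. By homogeneity, for
$r=0,1$ and $x=0$,
$$
Z_g\Bigl(\omega^r\prod_s\phi_{i(s),j_s}\Bigr)=C_r\,Q^{n_r},\qquad
n_r=\frac N2\Bigl(g-1+r+\sum_s(\theta_s-l_s)\Bigr),
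$$
where $C_r=0$ if $n_r$ is not an integer. We compute $C_r$ at $Q=1$ by
Proposition~\ref{Prop:class}, whose formula for $\phi_{i,j}$ also holds for
$j=m_i$. For the usual form on the center of $\C[\tG]$, which is $1/|\tG|$
times the coefficient of $[1]$, the element ${\bf h}$ is the sum of the
commutators of all pairs of elements of $\tG$. Our form is obtained from the
usual one by multiplying the argument by $2[-1]$. So our ${\bf h}$ is
$\frac12[-1]$ times that sum. Hence
$$
C_r=N^{r-1}(2N^2)^g\prod_s\frac N{m_{i(s)}}\cdot\Pi_r,
$$
where $\Pi_r$ is the probability that the left side of~(\ref{Eq:relation})
equals $(-1)^{g+1+r+\sum l_s}$.

Formula~(\ref{Eq:RH}) can be written as
$$
c(n)=\frac{2(n-n_r)}N+3g-3+p+r-\sum_sl_s.
$$
If $c(n)$ is an integer, then $n-n_r\in N\Z$ for exactly one $r$, and
$\Pi_r=\Pi(n)$ for this $r$. Only this $r$ survives the summation over the
$N$ singular points, and for it
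$$
\sum_{q_0}q_0^{-n}Q^{n_r}=e^{n/N}N^{1+2(n-n_r)/N}.
$$
Collecting the factors, we find
$$
\Xi(n)=2^{g-1}N^{c(n)-g+3}\,e^{n/N}\,\Pi(n)\prod_s\frac1{m_{i(s)}}\,
\frac{\theta_s^{\lfloor\theta_s\rfloor}}{\lfloor\theta_s\rfloor!}.
$$
Substituting this and $K=N/4$ into~(\ref{Eq:transfer}) gives the asymptotic.
The last assertion is Proposition~\ref{Prop:lifting}.
\qed

\paragraph{Proof of Theorem~\ref{Thm:asymptotic}(b).}
Let $\xi=\xi(\lambda_*)$ at $q=\rho$, and put
$$
\Lambda=\eta(\xi,\xi)\sqrt K,\qquad\kappa_{i,b}=\partial_\xi f_{i,b}.
$$
The coordinates of $\xi$ are positive, so $\Lambda>0$. By
Proposition~\ref{Prop:bad}, the vector $\xi/\eta(\xi,\xi)$ is an idempotent
spanning an ideal of dimension one, and $\be$ is the sum of its images under
$\Sigma_0$. Its contribution to $\Xi(n)$ is
$$
\rho^{-n}\,\eta(\xi,\xi)^{g-1}\prod_s\kappa_{i(s),b_s}.
$$
The group $\Sigma$ acts simply transitively on the pairs formed by a singular
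point and one of these idempotents at that point. By~(\ref{Eq:scaling}), an
element of $\Sigma$ multiplies the contribution by
$\alpha_1^{n-|\mu_1|}\alpha_2^{n-|\mu_2|}$. The sum over $\Sigma$ gives the
factor $m_1m_2$ when the congruences hold. They are necessary for a covering
to exist, by the definition.

It remains to show that $\kappa_{i,b}>0$. The polynomial $f_{i,b}(Q,P)$ has
nonnegative coefficients, and all its variables have positive derivatives
along~$\xi$. By~(\ref{Eq:W2}), the polynomial $f_{1,b}$ contains the monomial
$Q^bP_{2,j}$, where $j\equiv b\pmod{m_2}$, $1\le j\le m_2$ and $P_{2,m_2}=1$.
So $\kappa_{1,b}>0$, and likewise $\kappa_{2,b}>0$.

For $i\ge3$ we have $W_{i,1}=v$, so $f_{i,b}$ contains the term
$b^{b-1}v^b/b!$. Here $\partial_\xi v=1$; in particular $\kappa_{i,1}=1$.
Finally, $v=D^2H_{0;\emptyset}$ by~(\ref{Eq:disc}), and this series is
nonzero. Indeed, one obtains a genus $0$ covering with any two prescribed
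types by joining the cycles of a permutation into one cycle with
transpositions and then cutting that cycle. So $v_*>0$ and $\kappa_{i,b}>0$.
\qed

\paragraph{Proof of Theorem~\ref{Thm:Lambert}.}
By Theorem~\ref{Thm:algebra} and Propositions~\ref{Prop:quotient}
and~\ref{Prop:class}, the series $H_{g;\mu}$ is a rational function of $Q$
with finite poles only at the roots of $N^2Q^N=1$. It is a polynomial if
$\nu<0$. Each of these roots corresponds to a singular point, where
$\eps\sim(1-Y)/2$. So for $\nu>0$ the poles have order at most $\nu$, by
Proposition~\ref{Prop:leading}.

If they all had smaller order, the coefficients of $H_{g;\mu}$ would be
$o(\rho^{-n}n^{\nu/2-1})$. But if $H_{g;\mu}\ne0$, then $\Pi(n)>0$ on a
residue class modulo $N$, by Proposition~\ref{Prop:lifting}. On this class
the coefficients have exact order $\rho^{-n}n^{\nu/2-1}$, by
Theorem~\ref{Thm:asymptotic}(a).
\qed

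\subsection{Orbifolds with $\chi\le0$}

We finish by placing these results among the other orbifold structures on the
sphere.

\medskip

$\chi<0$: the inequality $c(n)\ge0$ bounds $n$, so $H_{g;\mu}$ is a polynomial
in~$q$.

\medskip

$\chi=0$: the number $c(n)$ is constant, and the count of coverings is
governed by quasimodular forms~\cite{EO,Engel}. The asymptotic gives volumes
of moduli spaces of flat surfaces.

\medskip

$\chi>0$: the series belong to $\A_X$, apart from the one in
Remark~\ref{Rem:genus1}. The asymptotic has the same exponent
$\frac52(g-1)-1$ and the same Painlev\'e~I constants $\bb_g$ as for the
sphere.

\end{document}
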